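\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand\GG{\Gamma_d(q)}
\newcommand\dll{DL_d(q)}
\newcommand\Z{\mathbb Z}
\DeclareMathOperator{\dist}{dist}

\title{Word length in Diestel-Leader groups via explicit geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Stein-Taback formula for word length in the Diestel-Leader group $\GG$, with respect to the generating set $S_{d,q}$ whose Cayley graph is $\dll$. The formula is a minimum over the orderings of $d$ trees. For each ordering we write down a path whose length is the corresponding term. This one construction replaces the induction and case analysis of the original proof, and it produces a geodesic between any two vertices. We then deduce the other theorems of Stein and Taback: word length is comparable to distance in the product of trees, dead end depth is unbounded, there are infinitely many cone types, and there is no regular language of geodesics.
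\end{abstract}

\maketitle

\section{Introduction}

We study distance in the Diestel-Leader graph $\dll$. A vertex of this graph is a choice of one vertex in each of $d$ trees, with heights adding up to zero, and an edge moves down in one tree and up in another. Graphs of this kind were proposed in \cite{DL} as vertex transitive graphs which might not be quasi-isometric to any Cayley graph, and this was confirmed in \cite{EFW} for two trees of unequal valence. For two trees of equal valence one obtains a Cayley graph of a lamplighter group. Bartholdi, Neuhauser and Woess \cite{BNW} extended this to more trees: under an arithmetic condition on $d$ and $q$, they realized $\dll$ as the Cayley graph of a matrix group $\GG$ with generating set $S_{d,q}$.

For two trees the distance was computed by Bertacchi \cite[Proposition 3.1]{B}, and a second proof, which describes all geodesics, was given by Kaimanovich and Sobieczky \cite{KS}. The formula for general $d$ is the central result of Stein and Taback \cite{ST}. They use it to show that $\GG$ has arbitrarily deep dead ends, as was known for lamplighter groups \cite{CT} and, with a similar generating set, for $\Gamma_3(2)$ \cite{CR}. They also use it to show that $\GG$ has infinitely many cone types. The formula is quoted and applied by Sale \cite{S} and by Jones and Kelsey \cite{JK2}. We know of no proof for $d\geq 3$ other than the original one.

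The formula has the shape $f=\min_\sigma f_\sigma$, where $\sigma$ runs over the orderings of the trees. A counting argument shows that $f$ is a lower bound for word length. The difficult direction in \cite{ST} is the upper bound, which is obtained by finding, for each nontrivial element, a generator that lowers $f$ by exactly one. The best ordering can change in such a step, and the argument takes three lemmas, two corollaries and a long case analysis \cite[Lemma 3 through Proposition 8]{ST}.

Our contribution is a direct proof of the upper bound, Proposition \ref{prop:upper}. We fix any ordering $\sigma$, list the downward moves and the upward moves separately, and read the two lists side by side. The result is a path of length exactly $f_\sigma$. No induction is needed, and two orderings are never compared. The device of balancing moves in one tree by a detour in another already appears in the quasi-geodesics of \cite[Section 4]{ST} and in \cite[Lemma 3.2]{JK1}, and for $d=2$ our paths are the familiar ones with at most two turns. What is new is a timing of the moves which attains the formula for every $d$.

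The remaining arguments are included so that the three theorems of \cite{ST} are also proved here in full. The lower bound is the counting argument of \cite[Proposition 2]{ST} in condensed form, and the dead end elements in Section \ref{sec:deadends} are those of \cite{ST}. In Section \ref{sec:cones}, a pumping argument due to Warshall \cite{W} takes the place of the separate construction of cone types in \cite{ST}.

\section{Background on Diestel-Leader graphs and groups}
\label{sec:background}

Fix integers $d,q\geq 2$. For $1\leq i\leq d$ let $T_i$ be a tree of valence $q+1$, oriented so that every vertex has one predecessor and $q$ successors. We call a move to the predecessor a {\em descent} and a move to a successor an {\em ascent}. The height function $h_i$ vanishes at a basepoint $o_i\in T_i$ and increases by one with each ascent. The shortest path in $T_i$ from $v$ to $w$ descends to their greatest common ancestor $v\curlywedge w$ and then ascends to $w$. Paths below are allowed to repeat vertices. We use two evident properties of these trees.
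\begin{itemize}
\item[(T1)] Every path from $v$ to $w$ visits $v\curlywedge w$.
\item[(T2)] Any $k$ ascents followed by $k$ descents return to the starting vertex.
\end{itemize}

The vertices of $\dll$ are the tuples $x=(x_1,\dots,x_d)$ with $x_i\in T_i$ and $\sum_i h_i(x_i)=0$. A {\em step} along an edge consists of a descent in one tree and an ascent in a different tree, with the other coordinates fixed. We write $\dist$ for the graph metric. For two vertices $x$ and $y$, put
$$c_i=x_i\curlywedge y_i,\qquad m_i=h_i(x_i)-h_i(c_i),\qquad l_i=h_i(y_i)-h_i(c_i),$$
and $\Pi(x,y)=((m_1,l_1),\dots,(m_d,l_d))$. Thus the direct route from $x_i$ to $y_i$ consists of $m_i$ descents followed by $l_i$ ascents. The heights of $x$ and of $y$ both add up to zero, so we may define
$$M=m_1+\cdots+m_d=l_1+\cdots+l_d.$$

To describe the groups, let $\mathcal L_q$ be a commutative unital ring with $q$ elements, containing $\lambda_1,\dots,\lambda_{d-1}$ whose pairwise differences are units. Set $u_i=t+\lambda_i$, where $t$ is a formal variable, and write $[A,P]$ for the matrix $\left(\begin{smallmatrix}A&P\\0&1\end{smallmatrix}\right)$. Then
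$$\GG=\left\{[u_1^{k_1}\cdots u_{d-1}^{k_{d-1}},P] : k_i\in\Z,\ P\in\mathcal L_q[t,u_1^{-1},\dots,u_{d-1}^{-1}]\right\},$$
and $S_{d,q}$ consists of the matrices $[u_i,\beta]^{\pm1}$ and $[u_iu_j^{-1},-\beta u_j^{-1}]$ with $\beta\in\mathcal L_q$ and $i\neq j$. By \cite[Section 3]{BNW}, the Cayley graph of $\GG$ with respect to $S_{d,q}$ is $\dll$, with the identity at $o=(o_1,\dots,o_d)$. We need this fact only to translate statements about the graph into statements about the group. We identify group elements with vertices, so that the word length of $g$ is $l(g)=\dist(o,g)$.

\section{The word length formula for $\GG$ with respect to $S_{d,q}$}
\label{sec:wordlength}

The following is Definition 1 of \cite{ST}, written for an arbitrary pair of vertices as in \cite{JK2}.

\begin{definition}
Let $\Pi(x,y)=((m_1,l_1),\dots,(m_d,l_d))$. For $\sigma$ in the symmetric group $\Sigma_d$, set
\begin{align*}
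f_{\sigma,i}&=m_{\sigma(1)}+\cdots+m_{\sigma(i)}+l_{\sigma(i)}+\cdots+l_{\sigma(d)}\qquad (1<i<d),\\
f_{\sigma,d}&=m_{\sigma(1)}+M+l_{\sigma(d)}.
\end{align*}
Let $f_\sigma=\max_{2\leq i\leq d}f_{\sigma,i}$ and $f(x,y)=\min_{\sigma\in\Sigma_d}f_\sigma$.
\end{definition}

\begin{theorem}[Stein-Taback]\label{thm:length}
For all vertices $x,y$ of $\dll$ we have $\dist(x,y)=f(x,y)$. In particular, every $g\in\GG$ has word length $f(o,g)$ with respect to $S_{d,q}$.
\end{theorem}

The two inequalities are Propositions \ref{prop:lower} and \ref{prop:upper}. In both proofs a path of length $N$ is traversed during the time interval $[0,N]$, with step $t$ occupying $[t-1,t]$.

\begin{proposition}\label{prop:lower}
If a path from $x$ to $y$ has length $N$, then $N\geq f_\sigma$ for some $\sigma\in\Sigma_d$.
\end{proposition}

\begin{proof}
By (T1), for each $j$ there is a time $t_j\in\{0,\dots,N\}$ at which the $j$th coordinate is $c_j$. Renumber the trees so that $t_1\leq\cdots\leq t_d$, and let $\sigma$ be the identity. There are at least $m_j$ descents in $T_j$ before time $t_j$, and at least $l_j$ ascents in $T_j$ after it. Each step contains just one descent and one ascent, so for every $i$,
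\begin{equation}\label{eq:count}
t_i\geq m_1+\cdots+m_i\qquad\text{and}\qquad N-t_i\geq l_i+\cdots+l_d.
\end{equation}
Adding these gives $N\geq f_{\sigma,i}$ for $1<i<d$.

Let $v$ be the vertex reached at time $t_1$. During $[t_1,t_d]$ the $j$th coordinate passes from $v_j$ to $c_j$, so it descends at least $h_j(v_j)-h_j(c_j)$ times. Since $\sum_j h_j(v_j)=\sum_j h_j(x_j)$, these numbers add up to $M$. Hence $t_d-t_1\geq M$, and by \eqref{eq:count},
\[N=t_1+(t_d-t_1)+(N-t_d)\geq m_1+M+l_d=f_{\sigma,d}.\qedhere\]
\end{proof}

For the upper bound we perform the $M$ necessary descents one tree at a time, and the $M$ necessary ascents in the same order but after a delay. The delay leaves the first descents and the last ascents without partners. These partners are supplied by two detours as in (T2), one in the first tree and one in the last.

\begin{proposition}\label{prop:upper}
For every $\sigma\in\Sigma_d$ there is a path of length $f_\sigma$ from $x$ to $y$.
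\end{proposition}

\begin{proof}
Renumber the trees so that $\sigma$ is the identity. Put $N=f_\sigma$, $b=l_d$ and $a=N-M-b$. We have $f_{\sigma,d}=m_1+M+b$, and each $f_{\sigma,i}$ is at most $(m_1+\cdots+m_{d-1})+M+b$. Therefore
\begin{equation}\label{eq:a}
m_1\leq a\leq M-m_d.
\end{equation}
Writing $i^k$ for $k$ consecutive copies of the index $i$, form two lists of length $N$:
\begin{align*}
D&=1^{m_1}\,2^{m_2}\cdots d^{m_d}\;\;d^{a}\,1^{b},\\
U&=d^{a}\,1^{b}\;\;1^{l_1}\,2^{l_2}\cdots d^{l_d}.
\end{align*}
Start at $x$. At step $t$, descend in the tree named by the $t$th entry of $D$ and ascend in the tree named by the $t$th entry of $U$. We follow each coordinate, choosing its ascents as we go.

\begin{itemize}
\item In $T_i$ with $1<i<d$, the $m_i$ descents end at time $m_1+\cdots+m_i$, and the $l_i$ ascents begin at time $N-(l_i+\cdots+l_d)$. The descents come first, because $N\geq f_{\sigma,i}$. They lead to $c_i$, and we ascend from there to $y_i$.

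\smallskip

\item In $T_1$ we descend during $[0,m_1]$, ascend during $[a,a+b+l_1]$, and descend during $[a+M,N]$. Each interval ends no later than the next begins, because $m_1\leq a$ and $b+l_1=l_d+l_1\leq M$. So we descend to $c_1$, ascend to $y_1$ and any $b$ edges beyond it, and return to $y_1$ by (T2).

\smallskip

\item In $T_d$ we ascend during $[0,a]$, descend during $[M-m_d,a+M]$, and ascend during $[a+M,N]$. Each interval ends no later than the next begins, by \eqref{eq:a}. So we ascend any $a$ edges, return to $x_d$ by (T2), descend $m_d$ further edges to $c_d$, and ascend $l_d$ edges to $y_d$.
\end{itemize}

In particular no tree is asked to descend and ascend in the same step. Thus each of the $N$ steps is an edge of $\dll$, and the path ends at $y$.
\end{proof}

This proves Theorem \ref{thm:length}, and shows that the path just constructed is a geodesic whenever $\sigma$ minimizes $f_\sigma$. Neither proof uses that the valences are equal, so the formula also holds for the graphs $DL(q_1,\dots,q_d)$ of \cite{BNW}.

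As an example, let $\Pi(x,y)=((1,1),(3,3),(1,1))$, so that $M=5$. An ordering with $T_2$ first or last has $f_{\sigma,3}=9$, while one with $T_2$ in the middle has $f_\sigma=\max\{8,7\}=8$. The distance is therefore $8$. For the identity ordering $a=2$ and $b=1$, and the columns below are the steps of a geodesic:
$$\begin{array}{c|cccccccc}
D&1&2&2&2&3&3&3&1\\
U&3&3&1&1&2&2&2&3
\end{array}$$

\section{Comparison with the metric on the product of trees}

The distance from $x$ to $y$ in the product of the trees is $d_T(x,y)=\sum_i(m_i+l_i)=2M$. The next statement contains Theorem 9 and Corollary 10 of \cite{ST}, where the upper bound is $2d_T$. The sharper upper bound is due to Jones and Kelsey \cite[Lemma 3.2]{JK1}.

\begin{theorem}
For all vertices $x,y$ of $\dll$,
$$\tfrac12 d_T(x,y)\leq\dist(x,y)\leq d_T(x,y).$$
\end{theorem}

\begin{proof}
For every $\sigma$ we have $f_{\sigma,d}\geq M$, and $f_{\sigma,i}\leq 2M$ for $1<i<d$. The values of $f_{\sigma,d}$ at the identity and at the transposition $(1\ d)$ add up to $2M+(m_1+m_d)+(l_1+l_d)\leq 4M$, so one of them is at most $2M$. Hence $M\leq f(x,y)\leq 2M$, and Theorem \ref{thm:length} applies.
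\end{proof}

\section{Deep dead end elements}
\label{sec:deadends}

\begin{definition}
The {\em depth} of $g\in\GG$ is the distance from $g$ to the nearest element of greater word length. An element of depth at least two is a {\em dead end element}.
\end{definition}

\begin{theorem}[{\cite[Theorem 12]{ST}}]\label{thm:deadend}
With respect to $S_{d,q}$, there is no bound on the depth of dead end elements of $\GG$.
\end{theorem}

For $n\geq1$ choose $g_n$ with $\Pi(o,g_n)=((n,n),\dots,(n,n))$. Such an element exists because $q\geq 2$: in each tree, descend $n$ edges from the basepoint and ascend $n$ edges along a different branch. Theorem \ref{thm:deadend} follows at once from the next lemma, which says that $g_n$ has depth greater than $n$.

\begin{lemma}\label{lemma:deep}
If $\dist(g_n,g)\leq n$, then $l(g)\leq l(g_n)=(d+2)n$.
\end{lemma}

\begin{proof}
For the pair $(o,g_n)$ and any $\sigma$, we have $f_{\sigma,i}=(d+1)n$ for $1<i<d$ and $f_{\sigma,d}=(d+2)n$. So $l(g_n)=(d+2)n$ by Theorem \ref{thm:length}.

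Write $g_n=(x_1,\dots,x_d)$ and $g=(y_1,\dots,y_d)$, and let $c_i=o_i\curlywedge x_i$. In $T_i$ the vertex $x_i$ is at distance $n$ from $c_i$ and at most $n$ from $y_i$. Hence either $y_i=c_i$, or $y_i$ lies in the same branch above $c_i$ as $x_i$. In both cases $o_i\curlywedge y_i=c_i$. For the pair $(o,g)$ we therefore have
$$m_i=n,\qquad M=dn,\qquad l_i=n+h_i(y_i).$$
All coordinates of $g_n$ have height zero, and a shortest path from $g_n$ to $g$ contains at most $n$ ascents. So any $k$ of the numbers $l_i$ have sum at most $kn+n$. Since $\sum_i l_i=dn$, we can choose $\sigma$ with $l_{\sigma(d)}\leq n$. Then $f_{\sigma,d}\leq (d+2)n$, and for $1<i<d$,
$$f_{\sigma,i}\leq in+(d-i+1)n+n=(d+2)n.$$
Thus $l(g)\leq f_\sigma\leq(d+2)n$.
\end{proof}

\section{Cone types and regular languages of geodesics}
\label{sec:cones}

All words in this section are over the alphabet $S_{d,q}$, and $|w|$ is the number of letters of $w$.

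\begin{definition}
The {\em cone type} of $g\in\GG$ is the set of words $z$ with $l(gz)=l(g)+|z|$. A {\em language of geodesics} is a set of geodesic words containing at least one representative of every element of $\GG$. It is {\em regular} if it is the set of words accepted by a finite automaton.
\end{definition}

One may also allow cones to contain paths which end inside an edge, as discussed in \cite{ST}. This can only increase the number of cone types, so the following theorem holds under either convention.

\begin{theorem}[{\cite[Theorem 15 and Corollary 16]{ST}}]\label{thm:cones}
With respect to $S_{d,q}$, the set of cone types of $\GG$ is infinite, and no language of geodesics is regular.
\end{theorem}

Both assertions follow from one lemma, whose proof is the argument of \cite[Proposition 1]{W}. For a language $L$ and a word $u$, let $L_u=\{z: uz\in L\}$.

\begin{lemma}\label{lemma:pump}
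Let $L$ be a language of geodesics. As $u$ ranges over the prefixes of words of $L$, infinitely many different sets $L_u$ occur.
\end{lemma}

\begin{proof}
Suppose that only $K$ sets occur. Let $n=2K$, and let $w\in L$ represent $g_n$, so that $|w|=(d+2)n>K$. Two of the $K+1$ longest prefixes of $w$ give the same set. Thus $w=uvz$, where $v$ is nonempty, $|vz|\leq K$ and $L_u=L_{uv}$. Since $vz\in L_u=L_{uv}$, the word $uvvz$ belongs to $L$ and so is geodesic. The element $g_nz^{-1}vz$ which it represents therefore has length $l(g_n)+|v|>l(g_n)$. But its distance from $g_n$ is at most $|z|+|vz|\leq n$, contrary to Lemma \ref{lemma:deep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cones}]
If $L$ is the language of all geodesic words and $u\in L$, then $L_u$ is the cone type of the element represented by $u$. Prefixes of geodesic words are geodesic, so Lemma \ref{lemma:pump} gives infinitely many cone types. If $L$ is a regular language, then $L_u$ depends only on the state reached on input $u$ by a deterministic finite automaton accepting $L$. Only finitely many sets $L_u$ occur, so by Lemma \ref{lemma:pump}, $L$ is not a language of geodesics.
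\end{proof}

\end{document}
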